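\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\B}{\mathbf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\vol}{vol}

\title{Covering bounds from a price on uncovered points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Nasz\'odi's bound on the translative
covering number in terms of the fractional covering number. Each translate
costs $1$ and each point left uncovered costs $s$. One double count bounds the
slope of the least total cost as a function of $s$, and integration gives the
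theorem. The proof uses no greedy algorithm and no random choice, and it does
not invoke the Lov\'asz--Stein lemma.

With volume in place of cardinality, the same argument gives Nasz\'odi's
density bounds for Euclidean space and for the sphere, without nets or
packings.
\end{abstract}

\maketitle

\section{Introduction}

How many translates of a set $L\subset\R^n$ does it take to cover a set $K$?
Write $N(K,L)$ for the least such number. Nasz\'odi \cite{Na16} bounded it in
terms of its linear relaxation, by reducing the question to a theorem of
Lov\'asz and Stein on the greedy algorithm. The purpose of this note is to
prove his bound directly.

\begin{defn}
A Borel measure $\mu$ on $\R^n$ is a \emph{fractional covering} of $K$ by
translates of $L$ if $\mu(p-L)\geq1$ for every $p\in K$. The infimum of the
total masses of these measures is denoted by $N^\ast(K,L)$.
\end{defn}

Let $L\sim T=\{x: x+T\subseteq L\}$, and let $|X|$ be the cardinality of $X$.
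The following is the main theorem of \cite{Na16}. It is understood that $K$
and $L\sim T$ are non-empty, since otherwise the logarithm is undefined.

\begin{thm}[{\cite[Theorem 1.2]{Na16}}]\label{thm:main}
Suppose that $K,L,T\subset\R^n$ are bounded Borel sets, and that
$K\subseteq\Lambda+T$ for a finite set $\Lambda$. Put
\[
 d=\max_{x\in K-L}\bigl|(x+(L\sim T))\cap\Lambda\bigr|.
\]
Then
\[
 N(K,L)\leq(1+\ln d)\,N^\ast(K-T,L\sim T).
\]
If in addition $\Lambda\subset K$, then
\[
 N(K,L)\leq(1+\ln d)\,N^\ast(K,L\sim T).
\]
\end{thm}

We allow points to stay uncovered, at a price of $s$ each. In a cheapest
arrangement, no translate can contain more than $\min\{d,1/s\}$ uncovered
points. The factor in the theorem is the area under this function:
\[
 \int_0^1\min\{d,1/s\}\dd s=1+\ln d.
\]

The argument also proves the two density theorems of \cite{Na16}. Let
$\B(p,\delta)$ be the closed ball of radius $\delta$ about $p$, and let
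$K_{-\delta}=\{p:\B(p,\delta)\subseteq K\}$.

\begin{thm}\label{thm:space}
For every bounded measurable $K\subset\R^n$, some covering of $\R^n$ by
translates of $K$ has density at most
\[
 \inf_{\delta>0,\ K_{-\delta}\neq\emptyset}\
 \frac{\vol K}{\vol K_{-\delta/2}}
 \left(1+\ln\frac{\vol K_{-\delta/2}}{\vol\B(o,\delta/2)}\right).
\]
\end{thm}

On the sphere $\Sn$, define $K_{-\delta}$ using caps in place of balls. Let
$\sigma$ be the uniform probability measure, and let $\Omega(\varphi)$ be the
measure of a cap of angular radius $\varphi$.

\begin{thm}\label{thm:sphere}
For every non-empty measurable $K\subseteq\Sn$, some covering of $\Sn$ by
rotated copies of $K$ has density at most
\[
 \inf_{\delta>0,\ K_{-\delta}\neq\emptyset}\
 \frac{\sigma(K)}{\sigma(K_{-\delta/2})}
 \left(1+\ln\frac{\sigma(K_{-\delta/2})}{\Omega(\delta/2)}\right).
\]
\end{thm}

In both theorems, nothing is asserted if no $\delta$ qualifies. The versions
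in \cite{Na16} have the smaller set $K_{-\delta}$ in the first denominator, so
they follow from ours. This sharpening is not new: Rolfes and Vallentin
\cite{RV18} proved it for metric balls, and sketched it in the setting of
Theorem~\ref{thm:space}.

The whole proof of Theorem~\ref{thm:main} is at the beginning of
Section~\ref{sec:space}. Theorem~\ref{thm:space} is proved later in that
section, and Theorem~\ref{thm:sphere} in Section~\ref{sec:sphere}.

\section{History}

The theorems above grew out of two classical estimates, which we also recover.

\begin{thm}[Rogers \cite{Ro57}]\label{thm:rogers}
For $n\geq3$, translates of any convex body can cover $\R^n$ with density at
most $n\ln n+n\ln\ln n+5n$.
\end{thm}

\begin{thm}[B\"or\"oczky and Wintsche \cite{BW03}]\label{thm:caps}
For $n\geq3$ and $0<\varphi<\pi/2$, caps of radius $\varphi$ can cover $\Sn$
with density at most $n\ln n+n\ln\ln n+5n$.
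\end{thm}

Both were proved by placing copies at random. Artstein-Avidan and Slomka
\cite{AS15} sampled from a fractional covering and obtained a forerunner of
Theorem~\ref{thm:main}, with $|\Lambda|$ in the logarithm and an additional
error term. Nasz\'odi replaced the sampling by the inequality of Lov\'asz
\cite{Lo75} and Stein \cite{St74}: in a finite set system whose members have
at most $d$ points, the covering number is at most $1+\ln d$ times the
fractional covering number. His reduction takes only a few lines, and the work
lies in that inequality. We know of three earlier ways to prove it.

The first is to analyze the greedy algorithm \cite{Lo75,St74,Ch79}. One
follows a sequence of shrinking set systems, and then sums over its stages or
charges the chosen sets to points. Rolfes and Vallentin \cite{RV18} carried
the charging argument over to compact metric spaces, and so removed the net
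from the density theorems. The quickest form of the greedy analysis, used
recently in \cite[Lemma~2]{Go26}, leaves $|\Lambda|$ in the logarithm and
incurs a rounding term.

The second is to select sets at random and then cover the remaining points
one by one. This is the alteration method of \cite{AlSp}; for its use in this
inequality, \cite{GLL22} refers to Young. It needs independent random choices,
a suitable sampling rate, and an exponential bound for the probability of
missing a point.

The third, due to Gupta, Lee and Li \cite{GLL22}, is extremal, as ours is.
They take a partition that locally minimizes a sum of harmonic numbers, and
estimate the change in every part when a new set is split off.

The proof below needs none of these devices. It minimizes the plain cost, uses
minimality only by adding one translate, and has no parameter to choose.
Compared with the sampling proof, which is also short, the saving is in
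ingredients more than in lines. Unlike the greedy proof, it does not provide
an efficient algorithm.

Several of its elements are borrowed. The passage from $K$ to a finite set is
that of \cite{AS15,Na16}. The double count is weak linear programming duality.
Lov\'asz \cite{Lo75} applies it at each stage of the greedy algorithm, and our
integral takes the place of his summation over the stages. The cost is the
objective of the prize-collecting set cover problem (see \cite{KPS11}), and
reading off the slope of a minimum from a minimizer is the familiar envelope
principle. The step that we have not found in the literature is to obtain the
covering bound by integrating over the price.

\section{Preliminaries}\label{sec:prelim}

All measures are taken to be complete. The complement of $L\sim T$ is the
analytic set $(\R^n\setminus L)-T$, so $L\sim T$ is universally measurable,
and the statement of Theorem~\ref{thm:main} makes sense. The rest of this
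section consists of standard facts that are needed only for the density
theorems.

Let $Y$ be a flat torus with its group $G$ of translations, or let $Y=\Sn$ and
$G=SO(n+1)$. Denote the invariant probability measures on $Y$ and $G$ by
$\sigma$ and $\mathrm dg$. For Borel sets $U,A\subseteq Y$, Fubini's theorem
gives
\begin{equation}\label{eq:average}
 \int_G\sigma(U\cap gA)\dd g=\sigma(U)\,\sigma(A).
\end{equation}
The map $g\mapsto\mathbf 1_{gA}$ is continuous from $G$ to $L^1(\sigma)$.
Hence, for every $k$, the function $\sigma(g_1A\cup\dots\cup g_kA)$ attains a
maximum on the compact space $G^k$.

For a proper subset $K$ of $\R^n$ or $\Sn$, let $\rho(p)$ be the distance from
$p$ to the complement of $K$. For $\eps>0$ we have
\begin{equation}\label{eq:inner}
 \{\rho>\eps\}\subseteq K_{-\eps}\subseteq\{\rho\geq\eps\}.
\end{equation}
Each point of $\{\rho=\eps\}$ lies on the boundary of an open ball on which
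$\rho<\eps$, so this level set is null by Lebesgue's density theorem. Thus the
three sets in \eqref{eq:inner} have the same measure, and this measure is
continuous in $\eps$.

\section{Proof of the results in \texorpdfstring{$\R^n$}{Rn}}\label{sec:space}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $M=L\sim T$ and $P=\Lambda\cap(K-T)$. Then $K\subseteq P+T$ and
$M+T\subseteq L$, so $P\subseteq X+M$ implies $K\subseteq X+L$. If $x+M$ meets
$P$, then $x\in K-T-M\subseteq K-L$. Hence no translate of $M$ contains more
than $d$ points of $P$; in particular, $d\geq1$. Let $\mu$ be a fractional
covering of $K-T$ (or of $K$, if $\Lambda\subset K$) by translates of $M$, of
total mass $t<\infty$. In either case $\mu(p-M)\geq1$ for all $p\in P$. It
suffices to show that $N(K,L)\leq t(1+\ln d)$.

For finite $X\subset\R^n$ let $U_X=P\setminus(X+M)$, and define
\[
 f(s)=\min_X\bigl(|X|+s\,|U_X|\bigr),\qquad 0\leq s\leq1.
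\]
Then $f(0)=0$. Also $N(K,L)\leq f(1)$, since each point of $U_X$ can be
covered by one more translate of $M$. Only sets with $|X|\leq|P|$ matter, so
$f$ is the minimum of finitely many affine functions. It is therefore
continuous and piecewise linear, and away from its corners $f'(s)=|U_X|$,
where $X$ is a minimizer for $s$.

For such an $X$, no translate $x+M$ contains more than $1/s$ points of $U_X$,
or adding $x$ to $X$ would lower the cost. Hence
\[
 f'(s)=|U_X|\leq\sum_{p\in U_X}\mu(p-M)
 =\int|U_X\cap(x+M)|\dd\mu(x)\leq t\min\{d,1/s\}.
\]
Consequently,
\[
 N(K,L)\leq f(1)\leq t\int_0^1\min\{d,1/s\}\dd s=t(1+\ln d).\qedhere
\]
\end{proof}

\begin{rem}
Since cardinalities are integers, $1/s$ may be replaced by
$\lfloor1/s\rfloor$. The integral then equals $1+\frac12+\dots+\frac1d$. The
last two paragraphs of the proof apply to any finite set system, so they also
prove the Lov\'asz--Stein inequality, in its harmonic form.
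\end{rem}

For the density theorems we put the price on uncovered volume. Let $Y$, $G$
and $\sigma$ be as in Section~\ref{sec:prelim}.

\begin{lem}\label{lem:volume}
Let $B\subseteq A\subseteq Y$ be Borel sets with $\sigma(A)=a$ and
$\sigma(B)=b>0$. Then there is a set $X\subset G$ with
\[
 |X|\leq\frac1a\left(1+\ln\frac ab\right)
\]
such that $\bigcup_{g\in X}gA$ meets $hB$ for every $h\in G$.
\end{lem}

\begin{proof}
For finite $X\subset G$ let $U_X=Y\setminus\bigcup_{g\in X}gA$, and define
\[
 f(s)=\min_X\bigl(|X|+s\,\sigma(U_X)\bigr),\qquad 0\leq s\leq1/b.
\]
Only sets with $|X|\leq1/b$ matter, and for each $k$ the least value of
$\sigma(U_X)$ with $|X|\leq k$ is attained. So $f$ is again the minimum of
finitely many affine functions, and $f(0)=0$. If $X$ is a minimizer for $s>0$,
then $\sigma(U_X\cap gA)\leq\min\{a,1/s\}$ for every $g$. By
\eqref{eq:average}, $af'(s)=a\sigma(U_X)\leq\min\{a,1/s\}$ away from the
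corners of $f$. Thus
\[
 f(1/b)\leq\frac1a\int_0^{1/b}\min\{a,1/s\}\dd s
 =\frac1a\left(1+\ln\frac ab\right).
\]
Let $X$ be a minimizer for $s=1/b$ with as many elements as possible. Then
$|X|\leq f(1/b)$. If $hB\subseteq U_X$ for some $h$, then adding $h$ to $X$
reduces the uncovered measure by at least $b$. This produces a larger
minimizer, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Let $r=\max\rho$. By \eqref{eq:inner}, $K_{-\delta}\neq\emptyset$ implies
$\delta\leq r$, and we may assume that $r>0$. The expression in the theorem is
continuous for $0<\delta\leq r$ and tends to infinity as $\delta\to0$. Choose
$\delta\in(0,r]$ that minimizes it.

Let $A=\{\rho>\delta/2\}$, and let $B$ be the open ball of radius $\delta/2$
about a point where $\rho=r$. Then $B\subseteq A$ and
$\vol A=\vol K_{-\delta/2}$. Take $R$ larger than the diameter of $K$, so that
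$K$ embeds in the torus $\R^n/R\Z^n$, and apply Lemma~\ref{lem:volume} there.
Lifting back, we obtain a finite set $X\subset\R^n$ such that $X+R\Z^n+A$
meets every open ball of radius $\delta/2$. Since
$A+\B(o,\delta/2)\subseteq K$, it follows that $X+R\Z^n+K=\R^n$. The density
of this covering is
\[
 \frac{|X|\vol K}{R^n}\leq
 \frac{\vol K}{\vol A}\left(1+\ln\frac{\vol A}{\vol B}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rogers}]
Place the centroid of the body $K$ at the origin. Then $-K\subseteq nK$
\cite[\S34]{BF87}. Following Rogers, let $\eta=1/(n\ln n)$ and use the small
negative homothet $B=-\eta K$, which lies in $A=K$. On a large torus,
Lemma~\ref{lem:volume} gives a periodic set $Z\subset\R^n$ such that $Z+K$
meets $p-\eta K$ for every $p$. Thus $Z+(1+\eta)K=\R^n$, and the density of
this covering is at most
\begin{equation}\label{eq:numbers}
\begin{split}
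 (1+\eta)^n\left(1+n\ln\frac1\eta\right)
 &\leq\left(1+\frac2{\ln n}\right)(1+n\ln n+n\ln\ln n)\\
 &\leq n\ln n+n\ln\ln n+5n.
\end{split}
\end{equation}
Here we used $e^x\leq1+2x$ on $[0,1]$, together with $\ln n\geq1$ and
$2\ln\ln n\leq\ln n$. Scaling by $1/(1+\eta)$ does not change the density.
\end{proof}

\section{Proof of the results on the sphere}\label{sec:sphere}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
The case $K=\Sn$ is trivial. Otherwise, fix $\delta$ with
$K_{-\delta}\neq\emptyset$. Let $A=\{\rho>\delta/2\}$, and let $B\subseteq A$
be the open cap of radius $\delta/2$ about a point of $K_{-\delta}$. Apply
Lemma~\ref{lem:volume}, in which now $a=\sigma(K_{-\delta/2})$ and
$b=\Omega(\delta/2)$. Every point of $\Sn$ is within $\delta/2$ of a point of
$gA$ for some $g\in X$, and so lies in $gK$. This covering has density
$|X|\sigma(K)$, which satisfies the stated bound for our $\delta$. A covering
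with the fewest copies of $K$ therefore satisfies it for all $\delta$ at once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:caps}]
The measure $\Omega(\psi)$ is proportional to $\int_0^\psi\sin^{n-1}x\dd x$.
By concavity of the sine on $[0,\pi]$, we have
$\Omega(\lambda\psi)\leq\lambda^n\Omega(\psi)$ whenever $\lambda\geq1$ and
$\lambda\psi\leq\pi$ (cf.\ \cite{BW03}). Let $\eta=1/(n\ln n)$. Apply
Theorem~\ref{thm:sphere} to a cap $K$ of radius $\varphi$, choosing
$\delta/2=\eta\varphi/(1+\eta)$ as in \cite{RV18}. Then $\delta<\varphi$, and
$K_{-\delta/2}$ is a cap of radius $\varphi/(1+\eta)$. The density is thus at
most $(1+\eta)^n(1+n\ln(1/\eta))$, and \eqref{eq:numbers} completes the proof.
\end{proof}

\end{document}
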